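\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Elem}{\mathrm{Elem}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ann}{\mathrm{Ann}\,}
\newcommand{\jac}{\mathrm{Jac}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sub}[1]{\par\bigskip\noindent{\it #1}\par\nopagebreak\smallskip\noindent\ignorespaces}

\newtheorem*{MainA}{Theorem A}
\newtheorem*{MainB}{Theorem B}
\newtheorem*{MainC}{Theorem C}
\newtheorem*{MainD}{Theorem D}
\newtheorem*{CorA}{Corollary A.1}
\newtheorem*{CorB}{Corollary B.1}
\newtheorem*{CorC}{Corollary C.1}
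\newtheorem{lemma}{Lemma}

\begin{document}

\title{Linearity of Finite-Codimensional Groups of Polynomial Automorphisms of the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be an infinite field. We show that an algebraic subgroup of finite codimension in $\Aut\,K^2$ is linear if and only if it contains no split torus. We also classify the linear groups among all abstract subgroups of finite codimension, provided that the Jacobians are algebraic and $K$ has finitely many roots of unity. This settles the problem over number fields. In these cases linearity is detected by the triangular subgroups. In general it is not, as shown by an explicit example over $\Q(t)$.
\end{abstract}

\section*{Introduction}

A group is {\it linear over a field}, or {\it over a ring}, if it embeds in some $\GL(N,L)$ with $L$ a field, or a commutative ring. Let $K$ be a field with prime field $\F$. We regard $\Aut\,K^2$ as the automorphism group of the $K$-algebra $R=K[x,y]$. It acts on $\overline K^2$, and $\SAut\,K^2$ is the kernel of the Jacobian. For $S\subset\GL(2,K)$, the group $\Aut_S\,K^2$ consists of the automorphisms fixing the origin whose linear part lies in $S$.

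Cornulier \cite{Co} showed that $\Aut\,\Q^2$ is not linear over a field. Mathieu \cite{M1} proved that $\Aut_S\,K^2$ is linear for $S=\{1\}$, but not linear, even over a ring, for $S=\SL(2,K)$ with $K$ infinite. He asked for which $S$ it is linear. The later version \cite{M2} gives three criteria, which nearly settle the case $S\subset\SL(2,K)$ and are stronger in characteristic zero than in characteristic $p$.

We treat a larger class of groups. For an ideal $\m\subset R$, set
\[
\SAut_\m\,K^2=\{g\in\SAut\,K^2\mid gr\equiv r \bmod \m\ \text{ for all } r\in R\}.
\]
We say that $G\subset\Aut\,K^2$ has {\it finite codimension} if it contains $\SAut_\m\,K^2$ for some $\m$ with $\dim R/\m<\infty$. Every $\Aut_S\,K^2$ is of this kind. We call $G$ {\it algebraic of finite codimension} if
\[
G=\{g\mid g\m=\m\ \text{ and }\ (g|_{R/\m},\jac\,g)\in H\},
\]
where $0<\dim R/\m<\infty$ and $H\subset\GL(R/\m)\times K^*$ is a subgroup defined by polynomial equations.

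A {\it coordinate system} is any pair $(x,y)$ generating $R$. A {\it split torus} is a group of automorphisms $(x,y)\mapsto(s^ix,s^jy)$, $s\in K^*$, for some coordinate system and some integers $(i,j)\neq(0,0)$.

\begin{MainA}
Let $K$ be any infinite field and let $G$ be algebraic of finite codimension. If $G$ contains no split torus, it is linear over a field. Otherwise it is not linear, even over a ring.
\end{MainA}

This contains the two results of Mathieu quoted above. It also shows that his linear subgroup of codimension five has the least possible codimension (Corollary A.1).

For abstract subgroups the answer is arithmetic. Given a coordinate system $(x,y)$, set $v=K[x]$. The stabilizer $G_v$ of $v$ in $G$ is called a {\it triangular subgroup} of $G$. Its elements satisfy
\begin{equation}\label{tri}
gx=\beta x+b,\qquad gy=\alpha y+h(x).
\end{equation}
Let $\Lambda_v\subset K^*\times K^*$ be the group of the pairs $(\alpha,\beta)$ so obtained. We view $\alpha$, $\beta$ and $\chi_n=\beta^n/\alpha$ as characters of $\Lambda_v$. A character $\chi$ of an abelian group $\Lambda$ is {\it generic} if, for each finitely generated $\Lambda'\subset\Lambda$, the transcendence degree of $\F(\chi(\Lambda'))$ is the rank of $\Lambda'$. This notion comes from Mathieu's condition ${\cal G}$ in \cite{M1}. Consider the hypothesis

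\smallskip
$({\cal T}_m)$\quad the torsion subgroup of every $\Lambda_v$ is killed by $m$.
\smallskip

\noindent It holds for some $m$ whenever $K$ has finitely many roots of unity, for example if $K$ is finitely generated, $\R$ or $\Q_p$.

\begin{MainB}
Let $K$ be infinite and let $G$ have finite codimension. Assume that $({\cal T}_m)$ holds for some $m$ and that the Jacobians of the elements of $G$ are algebraic over $\F$. The following are equivalent:

(i) $G$ is linear over a ring;

(ii) $G$ is linear over a field;

(iii) every triangular subgroup of $G$ is linear over a field;

(iv) the character $\beta$ is generic on every $\Lambda_v$.
\end{MainB}

Over a number field both assumptions are automatic, so Mathieu's question is answered there for every $S\subset\GL(2,K)$ (Corollary B.1). For $G=\Aut_S\,K^2$ with $S\subset\SL(2,K)$, Theorem B overlaps with \cite{M2}, and we claim no novelty for that case in characteristic zero.

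The linearity assertions follow from a criterion with no restriction on the field, the codimension or the Jacobians.

\begin{MainC}
Let $G$ be any subgroup of $\Aut\,K^2$ with a finite orbit in $\overline K^2$. Assume $({\cal T}_m)$, and assume that $\chi_n$ is generic on $\Lambda_v$ for all $v$ and all $n\geq2$. Then $G$ is linear over a field. If $G$ fixes a point, it embeds in $\GL(m^2(m+3),L[z])$ for some field $L\supset K$.
\end{MainC}

For example, the stabilizer in $\SAut\,K^2$ of two points is always linear (Corollary C.1), unlike the stabilizer of one point.

Mathieu \cite{M2} distinguishes two possible obstructions to linearity. The triangular subgroups might fail to be linear of bounded degree, or their representations might fail to glue. In Theorem B only the first occurs, and one might hope that this is always so. It is not.

\begin{MainD}
Let $K\supset\Q(t)$. There is a free group $S\subset\GL(2,\Q(t))$ of rank three such that $G=\Aut_S\,K^2$ satisfies $({\cal T}_1)$ and all its triangular subgroups embed in $\GL(6,L)$ for one field $L$, but $G$ is not linear, even over a ring.
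\end{MainD}

So the assumption on the Jacobians in Theorem B cannot be dropped. We do not obtain a classification of the abstract subgroups with transcendental Jacobians or with unbounded torsion. For those, Lemma \ref{necessary} and Theorem C give a necessary condition and a sufficient one.

Section 1 concerns the van der Kulk tree. Section 2 gives the obstruction to linearity, adapting an argument of \cite{M1} that was inspired by Borel and Tits. Theorems C, B, A and D are proved in Sections 3, 4, 5 and 6. The leading coefficient argument of Section 3 extends the ping-pong in $\GL(2,K[t])$ used in \cite{M1}. Transcendental parameters are a classical tool for amalgams \cite{Sh}; see \cite{DT,WY} for recent criteria of that kind.

\section{The van der Kulk Tree}

\sub{1.1 Vertices and shears}
For a coordinate system $(x,y)$, call the $K$-span $\langle1,x,y\rangle$ an {\it affine vertex} and the algebra $K[x]$ an {\it elementary vertex}, and join them by an edge. The group $\Aut\,K^2$ is transitive on the edges. The ends of an edge have stabilizers $\Aff$ and $\Elem$, the affine and the elementary groups. By van der Kulk's theorem \cite{vdK}, $\Aut\,K^2$ is the product of these two groups amalgamated over their intersection. Hence the graph is a tree \cite[I.4]{S}.

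The neighbours of $\langle1,x,y\rangle$ correspond to the lines of $Kx\oplus Ky$. The neighbours of $K[x]$ are the vertices $a_f=\langle1,x,y+f\rangle$, indexed by $f\in K[x]/\langle1,x\rangle$. For $f\in K[x]$, let $u_f$ be the {\it shear} $(x,y)\mapsto(x,y+f(x))$. For $g$ as in (\ref{tri}) we have
\begin{equation}\label{action}
g\,a_f=a_{(h+f(\beta x+b))/\alpha},\qquad g\,u_f\,g^{-1}=u_{f(\beta x+b)/\alpha}.
\end{equation}
In particular a shear of degree at least $2$ fixes $K[x]$ and no other vertex.

\begin{lemma}\label{center}
If $G$ fixes a point $P\in\overline K^2$, every elementary vertex $v$ has a generator $x$ such that $gx=\beta(g)x$ for all $g\in G_v$.
\end{lemma}

\begin{proof}
The value $c=x(P)$ satisfies $\beta c+b=c$. If $c\in K$, replace $x$ by $x-c$. If $c\notin K$, this equation forces $\beta=1$ and $b=0$.
\end{proof}

\sub{1.2 Subgroups of finite codimension}
Let $G\supset\SAut_\m\,K^2$ have finite codimension, and let $v=K[x]$. Let $I_v$ be the sum of all ideals $I\subset K[x]$ such that $u_f\in G$ for every $f\in I$. It is the largest such ideal, so it is $G_v$-stable by (\ref{action}). It is nonzero because it contains $\m\cap K[x]$.

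\begin{lemma}\label{orbit}
If $K$ is infinite, then $G$ has a finite orbit in $\overline K^2$ or contains $\SAut\,K^2$.
\end{lemma}

\begin{proof}
Assume that all orbits are infinite, and let $Z$ be the finite zero set of $\m$. A group is not a finite union of cosets of subgroups of infinite index \cite{N}. Hence $gZ\cap Z=\emptyset$ for some $g\in G$.

As $K$ is infinite, there are two independent linear forms $x,y$ over $K$, each taking disjoint sets of values on $Z$ and on $gZ$. The ideals $\m\cap K[x]$ and $g\m\cap K[x]$ are then coprime. Both lie in $I_{K[x]}$, so $I_{K[x]}=K[x]$. The same holds for $y$.

Thus $G$ contains all maps $(x,y+f(x))$ and $(x+f(y),y)$. These generate a group containing the elements of Jacobian $1$ in $\Aff$ and in $\Elem$. By van der Kulk's theorem this group is $\SAut\,K^2$.
\end{proof}

\begin{lemma}\label{ring}
If $G$ is linear over a ring, it is linear over a field.
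\end{lemma}

\begin{proof}
By \cite[Lemma 4]{M1}, this implication holds for any group in which two nontrivial normal subgroups never commute. We check that property.

Only the identity fixes all elementary vertices. Indeed, if $g$ preserves $K[x]$ and $K[y]$, then $gx=\beta x+b$ and $gy=\alpha y+c$. If it also preserves every $K[y+x^n]$, then $(\beta x+b)^n-\alpha x^n$ is constant for all $n\geq1$. So $\alpha=\beta=1$ and $b=0$. By symmetry $c=0$.

For each elementary vertex $v$, the group $G$ contains a shear $u_v$ fixing only $v$. Let $N\neq1$ be normal in $G$, and choose $g\in N$ and $v$ with $gv\neq v$. Then $u_v\cdot gu_v^{-1}g^{-1}\in N$ is a product of two elliptic elements with no common fixed vertex, so it is hyperbolic \cite[I.6.5]{S}.

Suppose that two nontrivial normal subgroups commute. Commuting hyperbolic elements have the same axis, so all hyperbolic elements of these subgroups share one axis, which is $G$-stable. Each $u_v$ fixes the projection of $v$ to this axis. Hence the axis contains every elementary vertex, which is absurd.
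\end{proof}

\section{Characters and their Annihilators}

\sub{2.1 Generic characters}
Let $\Lambda$ be an abelian group and $L$ a field containing $\F$. A character $\chi:\Lambda\to L^*$ extends to a ring morphism $\F[\Lambda]\to L$. We denote its kernel by $\Ann\chi$.

\begin{lemma}\label{same}
Two generic characters $\Lambda\to L^*$ which agree on the torsion subgroup have the same annihilator.
\end{lemma}

\begin{proof}
We may assume that $\Lambda=T\times\Z^r$ with $T$ finite. Write $Q\in\F[\Lambda]$ as $\sum_{\lambda\in\Z^r}Q_\lambda\lambda$ with $Q_\lambda\in\F[T]$. A generic character $\chi$ sends a basis of $\Z^r$ to algebraically independent elements, whereas the $\chi(Q_\lambda)$ are algebraic over $\F$. So $\chi(Q)=0$ if and only if all $\chi(Q_\lambda)$ vanish.
\end{proof}

\sub{2.2 Characters in a linear group}
The next lemma is a variant of the recognition of semi-algebraic characters in \cite[5.2]{M1}.

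\begin{lemma}\label{weight}
Let $L$ be algebraically closed, let $\Delta\subset\GL(N,L)$, and let $\chi:\Delta\to K^*$ be a character with infinite image. Let $c\mapsto u(c)$ be an embedding of $(K,+)$ in $\GL(N,L)$ with $gu(c)g^{-1}=u(\chi(g)c)$ for all $g\in\Delta$.

Then $\ch L=\ch K$. Moreover, the $\Delta$-module $\End(L^N)$ has a one-dimensional composition factor whose character $\psi$ factors through $\chi(\Delta)$ and has the same annihilator as $\chi$.
\end{lemma}

\begin{proof}
The group $\Delta$ permutes the finitely many characters $\nu:K\to L^*$ occurring in $L^N$. As $\chi(\Delta)$ is infinite, some $g$ with $\chi(g)\neq1$ fixes them all. Each $\nu$ is then trivial on $(\chi(g)-1)K=K$. So the $u(c)$ are unipotent, and their orders show that $\ch L=\ch K$.

The $L$-span $J$ of the $u(c)-1$ is a nonzero nilpotent algebra, so $J\neq J^2$. The group $\Delta$ acts on $J/J^2$ through the abelian group $\chi(\Delta)$. Hence there are a character $\psi$ and a nonzero linear form $\ell$ on $J/J^2$ with $\ell(gXg^{-1})=\psi(g)\ell(X)$.

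The map $\mu(c)=\ell(u(c)-1)$ is additive and nonzero. It satisfies $\mu(\chi(Q)c)=\psi(Q)\mu(c)$ for every $Q$ in the group algebra over $\F$. Therefore $\chi(Q)=0$ if and only if $\psi(Q)=0$.
\end{proof}

\sub{2.3 A necessary condition}
Let $G$ have finite codimension and let $v=K[x]$. Let $\Delta\subset G_v$ be a subgroup whose elements satisfy $gx=\beta(g)x$, and let $\Lambda$ be its image in $\Lambda_v$.

\begin{lemma}\label{necessary}
Assume that $G_v$ is linear over a field and that $\beta(\Lambda)$ is infinite.

(i) The characters $\chi_n$, $n\geq2$, have only finitely many distinct annihilators in $\F[\Lambda]$.

(ii) Let $\lambda_1,\dots,\lambda_r\in\Lambda$ be such that the $\beta(\lambda_i)$ are multiplicatively independent. Then, for some $n\geq2$, the $\chi_n(\lambda_i)$ are algebraically independent over $\F$.
\end{lemma}

\begin{proof}
A generator $q$ of $I_v$ satisfies $q(\beta x)\in K^*q(x)$ for infinitely many $\beta$, so it is a monomial. Thus, for large $n$, the group $G_v$ contains $\{u_{cx^n}\mid c\in K\}$, on which $\Delta$ acts through $\chi_n$. Since $\chi_n/\chi_{n'}=\beta^{n-n'}$, at most one $\chi_n$ has finite image. A finite-dimensional module has finitely many composition factors, so Lemma \ref{weight} gives (i).

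Suppose that (ii) fails, and set $\Lambda'=\langle\lambda_1,\dots,\lambda_r\rangle\simeq\Z^r$. The ideals $\Ann\chi_n\cap\F[\Lambda']$ of the domain $\F[\Lambda']$ are nonzero and finite in number. So they have a common element $\sum c_\lambda\lambda\neq0$. This gives
\[
\sum_{\lambda}c_\lambda\,\alpha(\lambda)^{-1}\beta(\lambda)^n=0\qquad\text{for all }n\geq2.
\]
The $\beta(\lambda)$, $\lambda\in\Lambda'$, are distinct and nonzero, so this contradicts the nonvanishing of the Vandermonde determinant.
\end{proof}

\section{The Linear Representation}

In this section $G$ satisfies the hypotheses of Theorem C. These pass to subgroups, and a group with a linear subgroup of finite index is linear. So we assume that $G$ fixes a point $P\in\overline K^2$.

\sub{3.1 The module $W$}
Let $\mu_K$ be the group of roots of unity of $K$. The group $K^*/\mu_K$ is torsion free, so its group algebra over $\overline K$ has a fraction field $L_0$. Let $\theta:G\to L_0^*$ send $g$ to the class of $\jac\,g$ in $K^*/\mu_K$. Elements with multiplicatively independent Jacobians have images that are algebraically independent over $K$. Let $L$ be an extension of $L_0$ of degree at least the cardinality of $K$.

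Let $V$ be the cotangent space at $P$, with scalars extended to $L$. It is a two-dimensional $G$-module. For $v=K[x]$, set $\xi_v=dx\in V$, which is well defined up to a scalar. If $v\neq v'$ have a common neighbour, then $\xi_v$ and $\xi_{v'}$ are linearly independent.

A {\it state} is a triple $\sigma=(i,k,\varepsilon)$ with $1\leq i\leq m$, $0\leq k<m$ and $\varepsilon\in\{0,1\}$. Set
\[
W_\sigma=\mathrm{Sym}^i\,V\otimes\jac^k\,\theta^\varepsilon,\qquad W=\bigoplus_\sigma W_\sigma .
\]
Then $\dim W=m^2(m+3)$, and $W_{(1,0,0)}=V$.

For $n\geq2$, define the state $\pi_n(\sigma)=(i',k',\varepsilon')$ by
\[
i'\equiv n+1-i,\qquad k'\equiv k+i-1\pmod m,\qquad\varepsilon'=1-\varepsilon .
\]
The change of $i$ and $k$ will produce the right character on the torsion. The change of $\varepsilon$ will make that character generic.

\sub{3.2 Operators of rank one}
Fix an elementary vertex $v$ and a coordinate system $(x,y)$, with $x$ as in Lemma \ref{center}. View $W_\sigma$ as the space of forms of degree $i$ in $dx$ and $dy$.

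Let $X_{n,\sigma}\in\End(W)$ send $dy^i\in W_\sigma$ to $dx^{i'}\in W_{\pi_n(\sigma)}$, and kill the multiples of $dx$ in $W_\sigma$ as well as the other summands. For $g\in G_v$ we have $g\,dx=\beta\,dx$ and $g\,dy\equiv\alpha\,dy$ modulo $dx$. Hence $gX_{n,\sigma}g^{-1}=\psi_{n,\sigma}(g)X_{n,\sigma}$, where
\[
\psi_{n,\sigma}=\beta^{i'}\alpha^{-i}(\alpha\beta)^{k'-k}\,\theta^{\varepsilon'-\varepsilon}
\]
is a character of $\Lambda_v$ with values in $L_0^*$.

\begin{lemma}\label{j}
There is an injective additive map $j_{n,\sigma}:K\to L$ such that
\[
j_{n,\sigma}(\chi_n(g)c)=\psi_{n,\sigma}(g)\,j_{n,\sigma}(c)\qquad\text{for all }g\in G_v,\ c\in K.
\]
\end{lemma}

\begin{proof}
Write $\psi=\psi_{n,\sigma}$. On the torsion of $\Lambda_v$ we have $\theta=\alpha^m=\beta^m=1$, and the congruences defining $\pi_n$ give $\psi=\beta^n/\alpha=\chi_n$.

We show that $\psi$ is generic. Let $\Lambda'\subset\Lambda_v$ be finitely generated. Passing to a subgroup of finite index changes neither ranks nor transcendence degrees. So we may assume that $\Lambda'$ has a basis $\lambda_1,\dots,\lambda_r$ such that $\alpha\beta=1$ on $\lambda_1,\dots,\lambda_q$, while $\alpha\beta$ takes multiplicatively independent values on $\lambda_{q+1},\dots,\lambda_r$.

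On $\lambda_1,\dots,\lambda_q$ we have $\chi_2=\beta^3$ and $\psi=\beta^{i+i'}$. As $\chi_2$ is generic, $\psi(\lambda_1),\dots,\psi(\lambda_q)$ are elements of $K$ that are algebraically independent over $\F$. For $l>q$ we have $\psi(\lambda_l)\in K^*\theta(\lambda_l)^{\pm1}$, and these elements are algebraically independent over $K$. So $\psi$ is generic.

By Lemma \ref{same}, $\Ann\psi=\Ann\chi_n$. Hence there is a field embedding $\iota:\F(\chi_n(\Lambda_v))\to L_0$ with $\iota\circ\chi_n=\psi$. By the choice of $L$, there is an $\iota$-semilinear injection $K\to L$.
\end{proof}

\sub{3.3 The operators attached to a vertex}
Call $X\in\End(W)$ a {\it $v$-operator} if, for every state $\sigma$, the kernel of $X$ on $W_\sigma$ is the hyperplane of multiples of $\xi_v$, and $X(W_\sigma)$ is the line spanned by a power of $\xi_v$ in a single summand of $W$.

\begin{lemma}\label{e}
One can attach to each elementary vertex $v$ and each pair $a,a'$ of its neighbours an element $e_v(a,a')\in\End(W)[z]$, in such a way that

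(i) $e_{gv}(ga,ga')=g\,e_v(a,a')\,g^{-1}$ for all $g\in G$;

(ii) $(1+e_v(a,a'))(1+e_v(a',a''))=1+e_v(a,a'')$ and $e_v(a,a)=0$;

(iii) if $a\neq a'$, then $e_v(a,a')$ has positive degree in $z$, and its leading coefficient is a $v$-operator.
\end{lemma}

\begin{proof}
Choose one vertex $v$ in each $G$-orbit and use the notation of 3.2. If $f'-f\equiv\sum_{n\geq2}c_nx^n$ modulo $\langle1,x\rangle$, set
\[
e_v(a_f,a_{f'})=\sum_{n\geq2}z^n\sum_\sigma j_{n,\sigma}(c_n)\,X_{n,\sigma}.
\]
This expression is additive in $f'-f$. Any product of two of the $X_{n,\sigma}$ vanishes, because $i'\geq1$. This proves (ii).

If $n$ is the largest index with $c_n\neq0$, the leading coefficient restricts on $W_\sigma$ to the nonzero multiple $j_{n,\sigma}(c_n)X_{n,\sigma}$ of $X_{n,\sigma}$. This proves (iii).

By (\ref{action}), an element $g\in G_v$ multiplies $c_n$ by $\chi_n(g)$. So Lemma \ref{j} gives (i) for $g\in G_v$. Formula (i) can therefore be used to define $e_{gv}$ for all $g\in G$, and this preserves (ii) and (iii).
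\end{proof}

\sub{3.4 Proof of Theorem C}
For affine vertices $a$ and $a'$, take a path $a=b_0,v_1,b_1,\dots,v_r,b_r=a'$ in the tree, and set
\[
\Pi(a,a')=\bigl(1+e_{v_1}(b_0,b_1)\bigr)\cdots\bigl(1+e_{v_r}(b_{r-1},b_r)\bigr).
\]
By Lemma \ref{e}(ii), removing a backtracking does not change this product. So it depends only on $a$ and $a'$, and $\Pi(a,a')\Pi(a',a'')=\Pi(a,a'')$. By Lemma \ref{e}(i), $\Pi(ga,ga')=g\,\Pi(a,a')\,g^{-1}$. Fix an affine vertex $a$. It follows that
\[
\rho(g)=\Pi(a,ga)\,g
\]
defines a morphism $\rho:G\to\GL(W\otimes L[z])$.

Suppose that $ga\neq a$, and compute $\Pi(a,ga)$ along the geodesic. The leading coefficient $Y_l$ of the $l$-th factor is a $v_l$-operator. Consecutive vertices $v_l$ and $v_{l+1}$ are distinct and have a common neighbour, so no power of $\xi_{v_{l+1}}$ is a multiple of $\xi_{v_l}$. By descending induction on $l$, the product $Y_l\cdots Y_r$ maps each $W_\sigma$ onto the line spanned by a power of $\xi_{v_l}$ in one summand. Thus $Y_1\cdots Y_r\neq0$, and $\rho(g)$ has positive degree in $z$.

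So if $\rho(g)=1$, then $g$ fixes $a$ and acts trivially on $V\subset W$. It is an affine map with trivial linear part which fixes $P$. Hence $g=1$. \qed

\begin{CorC}
For any field $K$, the subgroup of $\SAut\,K^2$ fixing two distinct points of $\overline K^2$ is linear of degree $4$ over a field.
\end{CorC}

\begin{proof}
An automorphism (\ref{tri}) with $\alpha\beta=1$ and $\beta\neq1$ has exactly one fixed point. So every $\Lambda_v$ is trivial, and Theorem C applies with $m=1$.
\end{proof}

\section{Abstract Subgroups of Finite Codimension}

\sub{4.1 Proof of Theorem B}
Lemma \ref{ring} gives (i)$\Leftrightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. We use two remarks for the other implications.

First, $\chi_n=\beta^{n+1}/\jac$ and the Jacobians are algebraic. So the fields $\F(\chi_n(\Lambda'))$ and $\F(\beta(\Lambda'))$ have the same transcendence degree for every subgroup $\Lambda'\subset\Lambda_v$ and every $n\geq2$.

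Second, (iv) fails if $G\supset\SL(2,K)$. Indeed, some $\Lambda_v$ then contains $(s^{-1},s)$ for all $s\in K^*$. In characteristic zero, take $s=2$. In characteristic $p$, hypothesis $({\cal T}_m)$ forces the infinite field $K$ to contain a transcendental element $t$, and $\langle t,t+1\rangle$ has rank $2$ but transcendence degree $1$.

\smallskip\noindent{\it Step 1: (iv) implies (ii).}
By the second remark and Lemma \ref{orbit}, $G$ has a finite orbit. By the first remark, all the $\chi_n$ are generic. So Theorem C applies.

\smallskip\noindent{\it Step 2: (iii) implies (iv) when $G$ fixes a point.}
By Lemma \ref{center}, we can apply Lemma \ref{necessary} with $\Delta=G_v$ whenever $\beta(\Lambda_v)$ is infinite. Together with the first remark, this shows that for every $v$,

\smallskip
$(*)$\quad multiplicatively independent elements of $\beta(\Lambda_v)$ are algebraically independent.
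\smallskip

\noindent It remains to see that the kernel of $\beta$ on $\Lambda_v$ is a torsion group. Otherwise some $g\in G_v$ satisfies $gx=x$ and $gy=\alpha y+h(x)$, where $\alpha=\jac\,g$ is algebraic of infinite order. The coordinate $y'=y+h(x)/(\alpha-1)$ satisfies $gy'=\alpha y'$. This contradicts $(*)$ at the vertex $K[y']$.

\smallskip\noindent{\it Step 3: (iii) implies (iv) in general.}
Suppose that $G\supset\SAut\,K^2$. Then Step 2 applies to the subgroup $\Aut_{\SL(2,K)}\,K^2$ and contradicts the second remark. So, by Lemma \ref{orbit}, the stabilizer $G'$ of some point $P$ has finite index in $G$.

The group $G'$ has finite codimension, as one sees by intersecting $\m$ with the maximal ideal of $R$ defined by $P$. By Step 2 it satisfies (iv). Condition (iv) is insensitive to finite index, so $G$ satisfies it too. \qed

\sub{4.2 The groups $\Aut_S\,K^2$}
Let $G=\Aut_S\,K^2$. Since $\Aut\,K^2=\Aut_{\{1\}}\,K^2\cdot\Aff$, every elementary vertex is $G$-conjugate to some $v=K[x]$ with $x$ a linear form. Let $S_x\subset S$ be the stabilizer of the line $Kx$. Then
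\begin{equation}\label{Gv}
G_v=S_x\ltimes\{u_f\mid f\in x^2K[x]\},
\end{equation}
and $\Lambda_v$ is the group of pairs of eigenvalues of the elements of $S_x$.

Over a number field, a character is generic exactly when its domain is a torsion group. So Theorem B gives the following.

\begin{CorB}
Let $K$ be a number field. A subgroup of finite codimension in $\Aut\,K^2$ is linear if and only if all its groups $\Lambda_v$ are finite. In particular, for $S\subset\GL(2,K)$, the group $\Aut_S\,K^2$ is linear if and only if every eigenvalue of an element of $S$ which lies in $K$ is a root of unity.
\end{CorB}

\section{Algebraic Subgroups of Finite Codimension}

In this section $K$ is infinite and $G$ is defined by a pair $(\m,H)$ as in the introduction. It permutes the zeros of $\m$, so it has a finite orbit.

\sub{5.1 Diagonal automorphisms}
For a coordinate system $(x,y)$, let $D(x,y)$ be the group of all $(\alpha,\beta)$ such that $(x,y)\mapsto(\beta x,\alpha y)$ belongs to $G$.

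\begin{lemma}\label{bounded}
If $G$ contains no split torus, a single integer $m\geq1$ kills all the groups $D(x,y)$.
\end{lemma}

\begin{proof}
Let $\ell=\dim R/\m$. The images in $R/\m$ of the polynomials of degree at most $e$ in $x,y$ increase strictly with $e$ until they fill $R/\m$. So the polynomials of degree less than $\ell$ span $R/\m$, and consequently $\m$ is generated in degrees at most $\ell$.

Hence the condition that $(\beta x,\alpha y)$ preserves $\m$ is a system of equations of degree at most $\ell$ in $\alpha,\beta$. When it holds, the matrix of this automorphism in a fixed basis of $R/\m$ is given by polynomials of degree less than $\ell$ in $\alpha,\beta$. Its Jacobian is $\alpha\beta$. So $D=D(x,y)$ is defined in $K^*\times K^*$ by equations of degree at most $d$, where $d$ depends only on $\m$ and $H$.

In each such equation, group the monomials according to their restrictions to $D$. By the linear independence of characters, the coefficients in each class sum to zero. Therefore $D$ is defined by relations $\alpha^i\beta^j=1$ with $|i|,|j|\leq d$.

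If the exponents $(i,j)$ were all proportional, $D$ would contain a split torus. So two of them are independent. Their determinant kills $D$ and has absolute value at most $2d^2$. Take $m=(2d^2)!$.
\end{proof}

\begin{lemma}\label{jordan}
Every element of every $\Lambda_v$ belongs to some $D(x',y')$.
\end{lemma}

\begin{proof}
Let $g\in G$ be as in (\ref{tri}). It acts locally finitely on $R$, with eigenvalues in $K$. Its semisimple part $g_s$ is an algebra automorphism which preserves every $g$-stable subspace. Applying this to $K\subset K+Kx$ and to $K[x]\subset K[x]+Ky$, we find $x'\in x+K$ and $y'\in y+K[x]$ with $g_sx'=\beta x'$ and $g_sy'=\alpha y'$.

Moreover $g_s$ preserves $\m$, induces on $R/\m$ the semisimple part of $g|_{R/\m}$, and has the same Jacobian as $g$. A linear algebraic group contains the semisimple parts of its elements \cite[4.4]{B}. Applied to the Zariski closure of $H$, this shows that $(g_s|_{R/\m},\jac\,g_s)$ satisfies the equations of $H$. So $g_s\in G$.
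\end{proof}

\sub{5.2 Proof of Theorem A}
If $G$ contains no split torus, Lemmas \ref{bounded} and \ref{jordan} show that one integer $m$ kills all the $\Lambda_v$. Every character of a torsion group is generic, so $G$ is linear by Theorem C.

Conversely, suppose that $G$ is linear over a ring and contains a torus $\Delta=\{(s^ix,s^jy)\}$. We may assume that $i\neq0$. By Lemma \ref{ring}, $G$ is linear over a field, so Lemma \ref{necessary} applies to $\Delta$. Here $\beta(s)=s^i$ and $\chi_n(s)=s^{ni-j}$.

If $\ch K=0$, then $s=2$ contradicts Lemma \ref{necessary}(ii). If $\ch K=p$ and $K$ contains a transcendental element $t$, then the pair $t$, $t+1$ contradicts it.

Otherwise $K$ contains arbitrarily large finite fields $\F_q$, where $q=p^e$. Let $s$ generate $\F_q^*$. The elements $\chi_n(s)$, $n\geq2$, take at least $(q-1)/|i|$ values, and at most $e$ of these values share a minimal polynomial over $\F_p$. So the $\chi_n$ have at least $(q-1)/(e|i|)$ distinct annihilators. This number is unbounded, contradicting Lemma \ref{necessary}(i). \qed

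\begin{CorA}
Let $K$ be algebraically closed and let $G$ be algebraic of finite codimension. If $G$ is linear, then $G\cap\Aff$ has codimension at least $5$ in $\Aff$.
\end{CorA}

\begin{proof}
The identity component of $G\cap\Aff$ fixes a point, so it is conjugate to a subgroup of $\GL(2,K)$. It contains no torus, so it is unipotent and has dimension at most $1$. Finally $\dim\Aff=6$.
\end{proof}

Equality holds for Mathieu's example $\Aut_U\,K^2$, where $U$ is the group of unitriangular matrices.

\section{A Nonlinear Group with Linear Triangular Subgroups}

Let $K\supset\Q(t)$. We construct a group $S$ containing elements of word length $O(k)$ which conjugate a shear to its $5^{2k^2}$-th power.

\sub{6.1 The group $S$}
Set $w=t-2$ and
\[
A=\begin{pmatrix}t&0\\0&5\end{pmatrix},\qquad
B=\begin{pmatrix}1&1\\1-w^2&1\end{pmatrix},\qquad
C=\begin{pmatrix}1&t/w\\(w^2-1)t/w&t^2\end{pmatrix}.
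\]
Let $S$ be generated by $A$, $A'=BAB^{-1}$ and $E=BC$. Set
\[
g_k=A^kA'^kE=A^kBA^kC .
\]
We have $B_{12}C_{21}+B_{21}C_{12}=0$, $\det B=w^2$ and $\det C=t^2/w^2$. So $g_k$ has trace $t^{2k}+5^{2k}t^2$ and determinant $5^{2k}t^{2k+2}$. Its eigenvalues are therefore
\begin{equation}\label{eig}
\alpha_k=t^{2k},\qquad\beta_k=5^{2k}t^2,\qquad\text{and}\qquad\beta_k^{\,k}/\alpha_k=5^{2k^2}.
\end{equation}

\begin{lemma}\label{free}
The group $S$ is free on $A$, $A'$, $E$.
\end{lemma}

\begin{proof}
Use the $5$-adic Gauss valuation of $\Q(t)$, whose residue field is $\F_5(t)$. The matrices $B$ and $E$ are invertible over the valuation ring. The vectors $p=(1+tw,1-w^2)$ and $p'=(t,2)$ are eigenvectors of $E$ for the eigenvalues $1$ and $t^2$, and $\det(p,p')=w(t^2-1)$ is a unit. Thus $E$ multiplies the projective coordinate $\kappa(\xi)=\det(\xi,p)/\det(\xi,p')$ by $t^2$.

Let $e_1,e_2$ be the standard basis. At the four points $e_1$, $e_2$, $Be_1$, $Be_2$, the values of $\kappa$ are
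\[
\frac{(t-1)(3-t)}{2},\qquad\frac{(t-1)^2}{t},\qquad\frac{t(t-1)(t-3)}{t^2-2t-1},\qquad2(t-1).
\]
Their reductions are nonzero elements of $\F_5(t)$, and no quotient of two of them is a power of $t$. So the images of the four points under the powers of $E$ have pairwise distinct reductions.

Define three subsets of $\P^1(\Q(t))$. The set $\Omega_A$ consists of the points with the same reduction as $e_1$ or $e_2$. Put $\Omega_{A'}=B\Omega_A$, and let $\Omega_E$ be the union of the $E^j(\Omega_A\cup\Omega_{A'})$ for $j\neq0$. These sets are nonempty and disjoint.

A nonzero power of $A$ sends the complement of $\Omega_A$ into $\Omega_A$, and likewise for $A'$. A nonzero power of $E$ sends $\Omega_A\cup\Omega_{A'}$ into $\Omega_E$. The ping-pong lemma concludes the proof.
\end{proof}

\begin{lemma}\label{unip}
An element $g\in S$ whose two eigenvalues are algebraic over $\Q$ is unipotent.
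\end{lemma}

\begin{proof}
Let $i$ be the total exponent of $A$ and $A'$ in $g$, and let $j$ be the exponent of $E$. The trace of $g$ and its determinant $5^it^{i+2j}$ are constants, so $2j=-i$.

The elements of $S$ have entries in $\Q[t,t^{-1},w^{-1}]$. At $t=1$ and at $t=3$ we have $w^2=1$, so $B$ and $C$ become upper triangular. There $g$ is upper triangular with diagonal $(t^i,5^it^{2j})$. Comparing the two traces gives $1+5^i=3^i+(5/3)^i$, that is,
\[
(3^i-1)\bigl((5/3)^i-1\bigr)=0.
\]
So $i=j=0$, and $g$ has trace $2$ and determinant $1$.
\end{proof}

\sub{6.2 Proof of Theorem D}
Let $G=\Aut_S\,K^2$. Hypothesis $({\cal T}_1)$ follows from Lemma \ref{unip}.

\smallskip\noindent{\it Step 1: the triangular subgroups are linear.}
It suffices to treat the groups (\ref{Gv}). The group $S_x$ is a solvable subgroup of a free group, so it is cyclic. Let $g$ generate it.

If $g$ is unipotent, all the $\chi_n(g)$ equal $1$. Otherwise at most one $\chi_n(g)$ is algebraic, because two algebraic values would make both eigenvalues algebraic, contrary to Lemma \ref{unip}. A line $Kx^n$ with $\chi_n(g)$ transcendental is a vector space over $\Q(t)$, if we let $t$ act as $g$.

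In all cases, therefore, $x^2K[x]=M_1\oplus M_2$, where $M_l$ is a vector space over a field $\Q(c_l)\subset K$ and $g$ acts on $M_l$ as the scalar $c_l$. Let $L$ be an extension of $K$ of degree at least the cardinality of $K$. Each $M_l$ embeds $\Q(c_l)$-linearly in $L$. Hence $G_v$ embeds in
\[
\GL(2,K)\times(L^*\ltimes L)\times(L^*\ltimes L)\subset\GL(6,L).
\]

\smallskip\noindent{\it Step 2: the group $G$ is not linear.}
By Lemma \ref{ring}, it is enough to exclude an embedding $\rho:G\to\GL(N,L')$ with $L'$ an algebraically closed field.

For $k\geq2$, choose independent linear forms $x,y$ with $g_kx=\beta_kx$ and $g_ky=\alpha_ky$. The shears $u_{cx^k}$ lie in $G$. By (\ref{action}) and (\ref{eig}), conjugation by $g_k$ multiplies $c$ by $5^{2k^2}$. Apply Lemma \ref{weight} to $\langle g_k\rangle$. It shows that $\ch L'=0$ and that $5^{2k^2}$ is an eigenvalue of the conjugation by $\rho(g_k)$ on $\End(L'^N)$.

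The entries of $\rho(A)$, $\rho(A')$ and $\rho(E)$ generate a field which embeds in $\C$. Let $M$ bound the operator norms of the conjugations by these three matrices. Since $g_k=A^kA'^kE$, we get
\[
5^{2k^2}\leq M^{2k+1}\qquad\text{for all }k\geq2,
\]
which is impossible. \qed

\begin{thebibliography}{WY}

\bibitem[B]{B} A. Borel, {\it Linear Algebraic Groups}, 2nd ed., Graduate Texts in Math. 126, Springer, 1991.

\bibitem[Co]{Co} Y. Cornulier, Nonlinearity of some subgroups of the planar Cremona group, arXiv:1701.00275.

\bibitem[DT]{DT} S. Douba and K. Tsouvalas, Matrix entries, unipotents, and linearity of amalgams, arXiv:2603.23969.

\bibitem[K]{vdK} W. van der Kulk, On polynomial rings in two variables, Nieuw Arch. Wiskunde (3) 1 (1953), 33--41.

\bibitem[M1]{M1} O. Mathieu, Linearity and nonlinearity of groups of polynomial automorphisms of the plane, preprint, December 2022, arXiv:2212.02460.

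\bibitem[M2]{M2} O. Mathieu, Linearity and nonlinearity of groups of polynomial automorphisms of the plane, expanded version, arXiv:2303.07734.

\bibitem[N]{N} B. H. Neumann, Groups covered by permutable subsets, J. London Math. Soc. 29 (1954), 236--248.

\bibitem[S]{S} J.-P. Serre, {\it Trees}, Springer, 1980.

\bibitem[Sh]{Sh} P. B. Shalen, Linear representations of certain amalgamated products, J. Pure Appl. Algebra 15 (1979), 187--197.

\bibitem[WY]{WY} X. Wu and S. Ye, $3$-manifold groups are linear, arXiv:2610.17608.

\end{thebibliography}

\end{document}
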